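\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem*{maintheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\ku}{\Bbbk}
\newcommand{\Sn}{\mathbb S}
\newcommand{\BV}{\mathfrak B}
\newcommand{\cA}{\mathcal A}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\ydh}{{}^H_H\mathcal{YD}}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\ot}{\otimes}
\newcommand{\D}{\Delta}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\rank}{rank}
\renewcommand{\theenumi}{\alph{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}

\begin{document}

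\title[Hopf algebras with coradical $\ku^{\Sn_3}$]
{A short proof of the classification of finite-dimensional Hopf algebras with coradical $\ku^{\Sn_3}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Andruskiewitsch and Vay classified the finite-dimensional Hopf algebras whose coradical is the function algebra of $\Sn_3$. We prove their theorem directly from the basic properties of Nichols algebras. The proof uses no Weyl groupoid, no splitting theorem for the coradical, no Diamond Lemma and no Galois objects.
\end{abstract}

\maketitle

\section{Introduction}

Let $\ku$ be an algebraically closed field of characteristic $0$. The function algebra $\ku^{\Sn_3}$ is the smallest semisimple Hopf algebra over $\ku$ that is not a group algebra. The finite-dimensional Hopf algebras having it as coradical were determined by Andruskiewitsch and Vay \cite{AV}. The purpose of this note is to give a short and elementary proof of their result.

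If the coradical of a Hopf algebra $A$ is a Hopf subalgebra $H$, then $\gr A\simeq R\#H$ for a graded Hopf algebra $R$ in the category $\ydh$ of Yetter-Drinfeld modules. The Lifting Method \cite{AS3} divides the classification of such $A$ into three problems:
\begin{enumerate}
\item find the $V\in\ydh$ whose Nichols algebra $\BV(V)$ is finite-dimensional;
\item show that $R$ is one of these Nichols algebras;
\item find all $A$ with $\gr A\simeq\BV(V)\#H$.
\end{enumerate}
For $H=\ku^{\Sn_3}$, the earlier solutions are as follows.
\begin{itemize}
\item In \cite{AV}, the answer to (a) is quoted from \cite[Thm. 4.5]{AHS}, which rests on the theory of reflections of Nichols algebras. The answer to (b) is quoted from \cite[Thm. 2.1]{AG}.
\item Problem (c) is solved in \cite{AV} by means of the splitting theorem \cite[Thm. 5.9]{AMS}, a study of the first term of the coradical filtration, and a Diamond Lemma computation. Later work controls the dimension of the liftings through Galois objects and cocycle deformations \cite{AAGMV,GV}, see also \cite{AV2}. It still uses the splitting theorem, and still needs (a) and (b) to complete the classification.
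\end{itemize}

The answer is a family of Hopf algebras $\cA_{[a_1,a_2]}$ of dimension $72$, indexed by $(a_1,a_2)\in\ku^2$ and recalled in Definition \ref{def:A}. The group $\Gamma=\ku^\times\times\Sn_3$ acts on the parameters from the right by
\begin{equation}\label{eq:action}
\begin{aligned}
(a_1,a_2)\triangleleft(\mu,(12))&=\mu(a_2,a_1),\\
(a_1,a_2)\triangleleft(\mu,(123))&=-\mu(a_2,a_2-a_1).
\end{aligned}
\end{equation}
Write $[a_1,a_2]$ for the orbit of $(a_1,a_2)$ and $\Gamma\backslash\ku^2$ for the set of orbits. The following statement, due to \cite{AV}, is contained in Theorem \ref{thm:main}.

\begin{maintheorem}
The rule $[a_1,a_2]\mapsto\cA_{[a_1,a_2]}$ is a bijection from $\Gamma\backslash\ku^2$ onto the set of isomorphism classes of finite-dimensional non-semisimple Hopf algebras with coradical $\ku^{\Sn_3}$.
\end{maintheorem}

We solve all three problems, and use none of the results just listed. Problem (a) is settled by applying one inequality for quantum symmetrizers twice (Lemma \ref{lem:commutator}). It has only one nonzero solution, and (b) follows from this by duality. In (c), conjugation by the sign character splits the first term of the coradical filtration, and an average over the group gives the deformed relations. One module of dimension $6$ then shows that these relations never collapse.

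Several ingredients have precedents. Lemma \ref{lem:commutator} is an elementary two-letter instance of the Lyndon word factorization of Gra\~na and Heckenberger \cite{GH}, proved with quantum shuffles in the manner of Rosso \cite{Ro}. The passage to the dual in (b) comes from \cite[Lemma 5.5]{AS2}. Lemma \ref{lem:twelve} is known \cite{FK,MS}, and is reproved for completeness. Garc\'ia and Garc\'ia Iglesias \cite{GG} used representations to obtain the dimension of a lifting, and a parity argument to restrict its relations, in the pointed case. The symmetric form of the parameters is from \cite{AV2}, and our module extends by one vector the $5$-dimensional module $L$ found there.

\section{Preliminaries}

\subsection{Notation}
Throughout, $G$ is a finite group with identity $e$, and $H=\ku^G$. The characteristic functions $\delta_g$, $g\in G$, form a basis of $H$, and $\D(f)(g,h)=f(gh)$ for $f\in H$. We put $g^h=h^{-1}gh$. The space of primitive elements of a (braided) Hopf algebra $S$ is $\cP(S)$. ``With coradical $H$'' always means that the coradical is a Hopf subalgebra, identified with $H$.

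\subsection{The coradical filtration}
We need the following facts on the coradical filtration $(C_n)$ of a coalgebra $C$, see \cite[Ch. 5]{Mo}. One has
\[
C_1=\D^{-1}(C\ot C_0+C_0\ot C),\qquad \D(C_1)\subseteq C_1\ot C_0+C_0\ot C_1,
\]
and $C_1=C_0$ only if $C=C_0$. The zeroth term of any coalgebra filtration of $C$ contains $C_0$.

In characteristic $0$, a finite-dimensional Hopf algebra is semisimple if and only if it is cosemisimple \cite{LR}. So a finite-dimensional $A$ with coradical $H$ is non-semisimple exactly when $A\neq H$.

\subsection{Yetter-Drinfeld modules over $\ku^G$}
An object $W\in\ydh$ is a right $G$-module with a grading $W=\bigoplus_{g\in G}W[g]$ such that $W[g]\cdot h=W[g^h]$. Here $\delta_g$ acts as the projection onto $W[g]$, and the coaction is $w\mapsto\sum_h\delta_h\ot w\cdot h$. The braiding is
\begin{equation}\label{eq:braiding}
c(v\ot w)=w\ot v\cdot g,\qquad w\in W[g].
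\end{equation}
An object supported on the conjugacy class of $g$ is determined up to isomorphism by the action of the centralizer of $g$ on $W[g]$.

\subsection{Nichols algebras}
We recall the standard properties, see \cite[\S 2]{AS3}. For $W\in\ydh$, the Nichols algebra $\BV(W)$ is the unique graded Hopf algebra in $\ydh$ that has $\ku$ in degree $0$, is generated by its degree one part $W$, and has $W$ as its space of primitive elements. Every graded Hopf algebra with the first two properties maps onto it. Consequently
\begin{equation}\label{eq:primitive}
\dim\BV(\cP(S))\le\dim S\qquad\text{for every Hopf algebra $S$ in $\ydh$.}
\end{equation}
Indeed, filter the subalgebra generated by $\cP(S)$ by the length of products; the associated graded Hopf algebra maps onto $\BV(\cP(S))$.

For $\sigma\in\Sn_n$, let $\hat\sigma$ be the operator on $W^{\ot n}$ obtained from a reduced word for $\sigma$ by letting $(i\ i+1)$ act as $c$ on the factors $i,i+1$. Then
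\[
\BV^n(W)=W^{\ot n}/\ker\Omega_n,\qquad\text{where }\Omega_n=\sum_{\sigma\in\Sn_n}\hat\sigma .
\]
In particular, finite-dimensionality of $\BV(W)$ depends only on the braiding and passes to braided subspaces. If $w\in W[g]$ and $w\cdot g=w$, then $\Omega_n(w^{\ot n})=n!\,w^{\ot n}$. Hence
\begin{equation}\label{eq:fixed}
\dim\BV(W)<\infty\ \Longrightarrow\ \text{$g$ fixes no nonzero vector of $W[g]$, for all $g\in G$.}
\end{equation}

\begin{lemma}\label{lem:commutator}
Let $U,U'\in\ydh$, and let $Z$ be the subobject $(\id-c^2)(U\ot U')$ of $U\ot U'$. If $\BV(U\oplus U')$ is finite-dimensional, then so is $\BV(Z)$.
\end{lemma}

\begin{proof}
Put $W=U\oplus U'$. Since $\id-c^2=\Omega_2(\id-c)$, we have $Z\subseteq\Omega_2(W^{\ot2})$. Let $D$ be the set of $\sigma\in\Sn_{2n}$ with $\sigma(2i-1)<\sigma(2i)$ for all $i$. These are the shortest representatives of the left cosets of $\Sn_2\times\dots\times\Sn_2$, so
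\[
\Omega_{2n}=\Sigma\circ\Omega_2^{\ot n},\qquad\text{where }\Sigma=\sum_{\sigma\in D}\hat\sigma .
\]
Therefore $\Sigma(Z^{\ot n})$ lies in the image of $\Omega_{2n}$.

The space $W^{\ot2n}$ is a direct sum indexed by the words of length $2n$ in $U,U'$. Let $p$ be the projection onto the summand $(U\ot U')^{\ot n}$. Then $p\hat\sigma$ kills this summand unless $\sigma$ preserves the parity of every position. If $\sigma\in D$ does so, then the $n$ positive integers $\sigma(2i)-\sigma(2i-1)$ add up to $n$, so they all equal $1$. Thus $\sigma$ permutes the pairs $(2i-1,2i)$ as blocks, according to some $\tau\in\Sn_n$. Each $\tau$ occurs exactly once.

Such a $\sigma$ has four times the length of $\tau$. So a reduced word for $\sigma$ arises from one for $\tau$ by replacing each letter with the four transpositions that exchange two adjacent pairs. These four act as the braiding of $U\ot U'$, so $\hat\sigma$ is the operator $\hat\tau$ of $U\ot U'$. It follows that $p\Sigma$ restricts on $Z^{\ot n}$ to the $n$-th symmetrizer of $Z$. Hence $\dim\BV^n(Z)\le\rank\Omega_{2n}=\dim\BV^{2n}(W)$ for all $n$.
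\end{proof}

\subsection{Hopf algebras whose coradical is a Hopf subalgebra}\label{sec:diagram}
Let $A$ be a Hopf algebra with coradical $H$, and let $\pi:\gr A\to H$ be the projection onto degree $0$. By \cite[\S2]{AS1}, the \emph{diagram}
\[
R=\{y\in\gr A:(\id\ot\pi)\D(y)=y\ot1\}
\]
is a graded Hopf algebra in $\ydh$ with $R^0=\ku$ and $\cP(R)=R^1$, and $\gr A=R\#H$. In any bosonization $S\#H$ one has
\begin{align}
\delta_h\,y&=y\,\delta_{g^{-1}h},&&y\in S[g],\label{eq:smash}\\
\D(y)&=y\ot1+\sum_{h\in G}\delta_h\ot y\cdot h,&&y\in\cP(S).\label{eq:cosmash}
\end{align}

\section{Hopf algebras with coradical $\ku^{\Sn_3}$}

From now on $G=\Sn_3$, and $\cO$ is the set of its transpositions. When the letters $r,s,t$ occur together, they denote the three transpositions in any order. Thus $r^s=s^r=t$ and $rs=st=tr$.

\subsection{The diagram}
Let $V\in\ydh$ have basis $(x_t)_{t\in\cO}$, with $x_t\in V[t]$ and $x_t\cdot h=\sgn(h)x_{t^h}$. Then $c(x_t\ot x_t)=-x_t\ot x_t$ and $c(x_r\ot x_s)=-x_s\ot x_t$. So the elements
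\begin{equation}\label{eq:quadratic}
x_t^2,\qquad Q_{r,s}=x_rx_s+x_sx_t+x_tx_r
\end{equation}
of $T(V)$ are killed by $\id+c$. That is, they are primitive and vanish in $\BV(V)$.

\begin{lemma}\label{lem:twelve}
The algebra $\BV(V)$ has dimension $12$, and \eqref{eq:quadratic} are defining relations for it.
\end{lemma}

\begin{proof}
Write $x,y,z$ for $x_r,x_s,x_t$. Let $E$ be the algebra defined by \eqref{eq:quadratic}, and $N$ its subalgebra generated by $x,y$. In $E$ we have $0=yQ_{r,s}-Q_{r,s}x=yxy-xyx$, so $N$ is spanned by $1,x,y,xy,yx,xyx$. Since $xz=-yx-zy$, $yz=-xy-zx$ and $z^2=0$, the space $N+zN$ is a left ideal. So it equals $E$, and $\dim E\le12$.

It remains to show that $\dim\BV(V)\ge12$. For $p\in\BV(V)$, write the component of $\D(p)$ in $V\ot\BV(V)$ as $\sum_{u\in\cO}x_u\ot\partial_u(p)$. By \eqref{eq:braiding},
\[
\partial_u(pq)=\partial_u(p)\,q+(p\cdot u)\,\partial_u(q).
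\]
Let $\bar N$ be the image of $N$ in $\BV(V)$. For $n\in\bar N$ we get $\partial_t(n)=0$ and $\partial_t(zn)=n$. Thus $\dim(\bar N+z\bar N)=2\dim\bar N$. Next, $\partial_r(xyx)=yx+xz=-zy$, so $\partial_t\partial_r(xyx)=-y\neq0$. Hence the six words spanning $\bar N$ are all nonzero. They have different degrees in $G$, so $\dim\bar N=6$.
\end{proof}

\begin{prop}\label{prop:V}
If $0\ne W\in\ydh$ and $\dim\BV(W)<\infty$, then $W\simeq V$.
\end{prop}

\begin{proof}
We first claim that any object $W$ with $\dim\BV(W)<\infty$ is supported on $\cO$. By \eqref{eq:fixed}, $W[e]=0$. Suppose that $W[g]\neq0$ for a $3$-cycle $g$. Choose $0\ne v\in W[g]$ with $v\cdot g=qv$. Then $q^3=1$, and $q\neq1$ by \eqref{eq:fixed}. For a transposition $t$, the vector $w=v\cdot t$ lies in $W[g^{-1}]$ and satisfies $w\cdot g=q^{-1}w$. Therefore
\[
c^2(v\ot w)=q^{-2}\,v\ot w\neq v\ot w .
\]
Apply Lemma \ref{lem:commutator} over the group $\langle g\rangle$ to $U=\ku v$ and $U'=\ku w$. It shows that $Z=\ku\,v\ot w$ has a finite-dimensional Nichols algebra. But $Z$ has degree $e$, which contradicts \eqref{eq:fixed}. The claim follows.

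By \eqref{eq:fixed} again, each $t\in\cO$ acts on $W[t]$ as $-1$. So $W$ is a direct sum of copies of $V$. If there were at least two copies, Lemma \ref{lem:commutator} would show that $Z=(\id-c^2)(V\ot V)$ has a finite-dimensional Nichols algebra. But $Z$ contains the nonzero vector $x_r\ot x_s-x_t\ot x_r$, whose degree $rs$ is a $3$-cycle. This contradicts the claim.
\end{proof}

\begin{prop}\label{prop:diagram}
Let $A\neq H$ be a finite-dimensional Hopf algebra with coradical $H$. Then $\gr A\simeq\BV(V)\#H$. In particular, $\dim A=72$.
\end{prop}

\begin{proof}
Let $R$ be the diagram of $A$ and $R^+=\bigoplus_{n>0}R^n$. Since $A\ne H$, we have $R^1\neq0$. So $R^1=\cP(R)\simeq V$, by \eqref{eq:primitive} and Proposition \ref{prop:V}.

The dual $R^*$ is also a finite-dimensional Hopf algebra in $\ydh$, so the same two results give $\dim\cP(R^*)\le3$. Now $\cP(R^*)$ consists of the functionals that vanish on $\ku1+(R^+)^2$. Hence $\dim R^+/(R^+)^2\le3$, that is, $R^+=R^1\oplus(R^+)^2$. So $R^1$ generates $R$, and $R\simeq\BV(V)$.
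\end{proof}

\subsection{Generators and relations}
The algebra $T(V)\#H$ is generated by $H$ and the $x_t$, subject to the first of the formulas
\begin{equation}\label{eq:generators}
\delta_h\,x_t=x_t\,\delta_{th},\qquad
\D(x_t)=x_t\ot1+\sum_{h\in G}\sgn(h)\,\delta_h\ot x_{t^h}.
\end{equation}
The function $\chi=\sgn\in H$ is a group-like element of order $2$, and $\chi x_t=-x_t\chi$.

In this subsection $A$ is as in Proposition \ref{prop:diagram}, and we identify $\gr A$ with $\BV(V)\#H$. A \emph{lifting map} is a Hopf algebra map $\phi:T(V)\#H\to A$ that is the identity on $H$ and is nonzero on $V$. To give one is to give a nonzero family $y_t=\phi(x_t)$ in $A$ satisfying \eqref{eq:generators}.

\begin{lemma}\label{lem:lifting}
\begin{enumerate}
\item An element of $A_1$ that commutes with $\chi$ lies in $H$.
\item There is a lifting map $\phi$ such that $\phi(x_t)\in A_1$ has class $x_t$ in $A_1/A_0$ for all $t$. It is surjective.
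\item Every lifting map is given by $x_t\mapsto\mu\,\phi(x_t)$ for some $\mu\in\ku^\times$.
\end{enumerate}
\end{lemma}

\begin{proof}
Conjugation by $\chi$ is an involutive Hopf algebra automorphism of $A$. It acts as $1$ on $H$ and as $-1$ on $A_1/A_0=V\#H$. Therefore
\[
A_1=H\oplus P,\qquad P=\{y\in A_1:\chi y=-y\chi\},
\]
and (a) holds. The space $P$ is an $H$-bimodule, as $H$ is commutative. Moreover,
\[
\D(A_1)\subseteq(H\ot H)\oplus(P\ot H)\oplus(H\ot P),
\]
and comparing eigenvalues gives $\D(P)\subseteq(P\ot H)\oplus(H\ot P)$. So the bijection $P\to A_1/A_0$ extends to an isomorphism of coalgebras and $H$-bimodules
\[
A_1\ \simeq\ H\oplus(V\#H)\subseteq\gr A .
\]
The elements of $P$ corresponding to the $x_t$ thus satisfy \eqref{eq:generators}, and define $\phi$. The associated graded map of $\phi$ is the projection $T(V)\#H\to\BV(V)\#H$, so $\phi$ is surjective. This proves (b).

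Let $(y_t)$ be any family in $A$ satisfying \eqref{eq:generators}. The second formula shows that $y_t\in A_1$, and then the first shows that $y_t\in P$. So we may regard $y_t$ as an element of $V\#H$. The second formula gives $(\id\ot\pi)\D(y_t)=y_t\ot1$, so $y_t\in V$. The first then gives $y_t=\mu_tx_t$ for a scalar $\mu_t$. Finally, the second gives $\mu_t=\mu_{t^h}$ for all $h$. This proves (c).
\end{proof}

For $\ba=(a_t)_{t\in\cO}\in\ku^{\cO}$, define $f^{\ba}_t\in H$ by
\begin{equation}\label{eq:f}
f^{\ba}_t(g)=a_t-a_{t^g},\qquad g\in G .
\end{equation}

\begin{lemma}\label{lem:relations}
Let $\phi$ be as in Lemma \ref{lem:lifting}. Then $\phi(Q_{r,s})=0$ for all $r\neq s$, and there is $\ba\in\ku^{\cO}$ such that $\phi(x_t^2)=f^{\ba}_t$ for all $t$.
\end{lemma}

\begin{proof}
The images under $\phi$ of the elements \eqref{eq:quadratic} lie in $A_2$ and vanish in $A_2/A_1$. They commute with $\chi$, so they lie in $H$ by Lemma \ref{lem:lifting} (a).

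Put $\rho=\phi(Q_{r,s})$. By \eqref{eq:smash}, $\rho\,\delta_h=\delta_h\,\rho=\rho\,\delta_{srh}$. Multiplying by $\delta_h$ and using $sr\neq e$, we get $\rho\,\delta_h=0$ for all $h$. So $\rho=0$.

Put $F_t=\phi(x_t^2)$. By \eqref{eq:cosmash}, $\D(F_t)=F_t\ot1+\sum_h\delta_h\ot F_{t^h}$, that is,
\begin{equation}\label{eq:cocycle}
F_t(hg)=F_t(h)+F_{t^h}(g),\qquad h,g\in G .
\end{equation}
Let $a_t$ be the mean value of the function $F_t$. Averaging \eqref{eq:cocycle} over $g$ gives $a_t=F_t(h)+a_{t^h}$, as required.
\end{proof}

\subsection{The classification}

\begin{definition}\label{def:A}
For $\ba\in\ku^{\cO}$, let $\cA_{\ba}$ be the quotient of $T(V)\#H$ by the ideal generated by the elements $Q_{r,s}$ and $x_t^2-f^{\ba}_t$. We write $\cA_{[a_1,a_2]}$ for $\cA_{\ba}$ when $(a_{(12)},a_{(13)},a_{(23)})=(0,a_1,a_2)$.
\end{definition}

These are the algebras of \cite{AV}, since for the latter choice of $\ba$ formula \eqref{eq:f} reads
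\begin{align*}
f^{\ba}_{(13)}&=(a_1-a_2)(\delta_{(12)}+\delta_{(123)})+a_1(\delta_{(23)}+\delta_{(132)}),\\
f^{\ba}_{(23)}&=a_2(\delta_{(13)}+\delta_{(123)})+(a_2-a_1)(\delta_{(12)}+\delta_{(132)}),\\
f^{\ba}_{(12)}&=-a_1(\delta_{(23)}+\delta_{(123)})-a_2(\delta_{(13)}+\delta_{(132)}).
\end{align*}
Adding a constant to all entries of $\ba$ does not change the $f_t^{\ba}$, so every $\cA_{\ba}$ is of the form $\cA_{[a_1,a_2]}$. Identify $\ku^{\cO}$ modulo constants with $\ku^2$ by means of $\ba\mapsto(a_{(13)}-a_{(12)},\,a_{(23)}-a_{(12)})$. Then \eqref{eq:action} is the action induced by
\[
\bigl(\ba\triangleleft(\mu,\theta)\bigr)_t=\mu\,a_{\theta t\theta^{-1}} .
\]

The functions $f_t^{\ba}$ vanish at $e$ and satisfy \eqref{eq:cocycle}. Together with \eqref{eq:cosmash}, this shows that the span $M$ of the relations in Definition \ref{def:A} is killed by the counit, and that $\D(m)-m\ot1\in H\ot M$ for all $m\in M$. The antipode axiom then gives $\cS(M)\subseteq HM$. So $M$ generates a Hopf ideal, and $\cA_{\ba}$ is a Hopf algebra.

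\begin{theorem}\label{thm:main}
\begin{enumerate}
\item For all $(a_1,a_2)\in\ku^2$, the Hopf algebra $\cA_{[a_1,a_2]}$ is non-semisimple, has coradical $\ku^{\Sn_3}$, and has dimension $72$.
\item Every finite-dimensional non-semisimple Hopf algebra with coradical $\ku^{\Sn_3}$ is isomorphic to some $\cA_{[a_1,a_2]}$.
\item Two Hopf algebras $\cA_{[a_1,a_2]}$ and $\cA_{[b_1,b_2]}$ are isomorphic exactly when $[a_1,a_2]=[b_1,b_2]$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Filter $\cA_{\ba}$ by the degree in the $x_t$. By Lemma \ref{lem:twelve}, the associated graded algebra is a quotient of $\BV(V)\#H$, so $\cA_{\ba}$ is finite-dimensional. By \eqref{eq:generators} this is a coalgebra filtration, so the coradical is contained in the image of $H$.

Write $f_t=f_t^{\ba}$. On a vector space with basis $(v_g)_{g\in G}$, put
\[
f\,v_g=f(g)\,v_g\quad(f\in H),\qquad
x_t\,v_g=\begin{cases}v_{tg}&\text{if $g$ is even,}\\ f_t(g)\,v_{tg}&\text{if $g$ is odd.}\end{cases}
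\]
This is an action of $T(V)\#H$, because $x_tv_g\in\ku v_{tg}$. For $u,u'\in\cO$, possibly equal,
\[
x_ux_{u'}\,v_g=\begin{cases}f_u(u'g)\,v_{uu'g}&\text{if $g$ is even,}\\ f_{u'}(g)\,v_{uu'g}&\text{if $g$ is odd.}\end{cases}
\]
Since $f_t(tg)=f_t(g)$, the element $x_t^2$ acts as $f_t$. Since $rs=st=tr$, the element $Q_{r,s}$ sends $v_g$ to a multiple of $v_{rsg}$. The coefficient is
\[
f_r(sg)+f_s(tg)+f_t(rg)\qquad\text{or}\qquad f_s(g)+f_t(g)+f_r(g),
\]
according as $g$ is even or odd. Now $f_r(sg)=a_r-a_{t^g}$, and cyclically. So both expressions equal $\sum_{u\in\cO}a_u-\sum_{u\in\cO}a_{u^g}=0$, and we have an $\cA_{\ba}$-module.

The action of $H$ on this module is faithful. Hence $H$ embeds in $\cA_{\ba}$ and, being cosemisimple, is its coradical. Also $x_t\notin H$, because $x_tv_e=v_t$. So $\cA_{\ba}$ is non-semisimple, and Proposition \ref{prop:diagram} gives $\dim\cA_{\ba}=72$.

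\medbreak
(b) Let $A$ be such a Hopf algebra. By Lemmas \ref{lem:lifting} and \ref{lem:relations}, there is a surjective Hopf algebra map $\cA_{\ba}\to A$ for some $\ba$. Both sides have dimension $72$, by (a) and Proposition \ref{prop:diagram}.

\medbreak
(c) For $(\mu,\theta)\in\Gamma$, the formulas \eqref{eq:generators} show that
\[
\Theta_{\mu,\theta}(\delta_g)=\delta_{\theta g\theta^{-1}},\qquad
\Theta_{\mu,\theta}(x_t)=\mu\,x_{\theta t\theta^{-1}}
\]
defines a Hopf algebra automorphism of $T(V)\#H$. It permutes the $Q_{r,s}$ up to the factor $\mu^2$. If $\bb=\ba\triangleleft(\mu^2,\theta)$, it sends $x_t^2-f_t^{\bb}$ to $\mu^2(x_{t'}^2-f^{\ba}_{t'})$, where $t'=\theta t\theta^{-1}$. So it induces an isomorphism $\cA_{\bb}\to\cA_{\ba}$. As every element of $\ku^\times$ is a square, parameters in the same orbit give isomorphic Hopf algebras.

Conversely, let $\Psi:\cA_{\bb}\to\cA_{\ba}$ be an isomorphism. It restricts to a Hopf algebra automorphism of the coradical $H$. Every automorphism of $\Sn_3$ is inner, so $\Psi$ agrees on $H$ with some $\Theta_{1,\theta}$. After replacing $\ba$ by $\ba\triangleleft(1,\theta)$ and $\Psi$ by $\Theta_{1,\theta}^{-1}\Psi$, we may assume that $\Psi$ is the identity on $H$. Then $x_t\mapsto x_t$ and $x_t\mapsto\Psi(x_t)$ both define lifting maps for $\cA_{\ba}$. By Lemma \ref{lem:lifting} (c), there is $\mu\in\ku^\times$ with $\Psi(x_t)=\mu x_t$ for all $t$. Squaring gives $f_t^{\bb}=\mu^2f_t^{\ba}$. By \eqref{eq:f}, $\bb-\mu^2\ba$ is constant, so $\ba$ and $\bb$ define the same element of $\Gamma\backslash\ku^2$.
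\end{proof}

\begin{thebibliography}{AAGMV}

\bibitem[AAGMV]{AAGMV} N. Andruskiewitsch, I. Angiono, A. Garc\'ia Iglesias, A. Masuoka and C. Vay, \emph{Lifting via cocycle deformation}, J. Pure Appl. Algebra \textbf{218} (2014), 684--703.

\bibitem[AG]{AG} N. Andruskiewitsch and M. Gra\~na, \emph{Examples of liftings of Nichols algebras over racks}, AMA Algebra Montp. Announc. (2003).

\bibitem[AHS]{AHS} N. Andruskiewitsch, I. Heckenberger and H.-J. Schneider, \emph{The Nichols algebra of a semisimple Yetter-Drinfeld module}, Amer. J. Math. \textbf{132} (2010), 1493--1547.

\bibitem[AS1]{AS1} N. Andruskiewitsch and H.-J. Schneider, \emph{Lifting of quantum linear spaces and pointed Hopf algebras of order $p^3$}, J. Algebra \textbf{209} (1998), 658--691.

\bibitem[AS2]{AS2} N. Andruskiewitsch and H.-J. Schneider, \emph{Finite quantum groups and Cartan matrices}, Adv. Math. \textbf{154} (2000), 1--45.

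\bibitem[AS3]{AS3} N. Andruskiewitsch and H.-J. Schneider, \emph{Pointed Hopf algebras}, in: New directions in Hopf algebras, MSRI Publ. \textbf{43}, Cambridge Univ. Press, 2002, 1--68.

\bibitem[AV1]{AV} N. Andruskiewitsch and C. Vay, \emph{Finite dimensional Hopf algebras over the dual group algebra of the symmetric group in three letters}, Comm. Algebra \textbf{39} (2011), 4507--4517; arXiv:1010.5953.

\bibitem[AV2]{AV2} N. Andruskiewitsch and C. Vay, \emph{On a family of Hopf algebras of dimension 72}, Bull. Belg. Math. Soc. Simon Stevin \textbf{19} (2012), 415--443; arXiv:1105.0394.

\bibitem[AMS]{AMS} A. Ardizzoni, C. Menini and D. \c{S}tefan, \emph{A monoidal approach to splitting morphisms of bialgebras}, Trans. Amer. Math. Soc. \textbf{359} (2007), 991--1044.

\bibitem[FK]{FK} S. Fomin and A. N. Kirillov, \emph{Quadratic algebras, Dunkl elements, and Schubert calculus}, in: Advances in geometry, Progr. Math. \textbf{172}, Birkh\"auser, 1999, 147--182.

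\bibitem[GG]{GG} G. A. Garc\'ia and A. Garc\'ia Iglesias, \emph{Finite dimensional pointed Hopf algebras over $\Sn_4$}, Israel J. Math. \textbf{183} (2011), 417--444; arXiv:0904.2558.

\bibitem[GV]{GV} A. Garc\'ia Iglesias and C. Vay, \emph{Finite-dimensional pointed or copointed Hopf algebras over affine racks}, J. Algebra \textbf{397} (2014), 379--406; arXiv:1210.6396.

\bibitem[GH]{GH} M. Gra\~na and I. Heckenberger, \emph{On a factorization of graded Hopf algebras using Lyndon words}, J. Algebra \textbf{314} (2007), 324--343; arXiv:math/0608678.

\bibitem[LR]{LR} R. G. Larson and D. E. Radford, \emph{Finite dimensional cosemisimple Hopf algebras in characteristic $0$ are semisimple}, J. Algebra \textbf{117} (1988), 267--289.

\bibitem[MS]{MS} A. Milinski and H.-J. Schneider, \emph{Pointed indecomposable Hopf algebras over Coxeter groups}, Contemp. Math. \textbf{267} (2000), 215--236.

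\bibitem[Mo]{Mo} S. Montgomery, \emph{Hopf algebras and their actions on rings}, CBMS Regional Conf. Ser. in Math. \textbf{82}, Amer. Math. Soc., 1993.

\bibitem[Ro]{Ro} M. Rosso, \emph{Quantum groups and quantum shuffles}, Invent. Math. \textbf{133} (1998), 399--416.

\end{thebibliography}

\end{document}
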